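\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\grad{\boldsymbol{\nabla}}
\def\div{\grad\cdot}
\def\O{\Omega}
\def\eps{\epsilon}
\def\d{{\rm d}}
\def\ov#1{\overline{#1}}
\def\un#1{\underline{#1}}
\def\wto{\rightharpoonup}
\def\Tr{\operatorname{Tr}}
\def\g{{\bf g}}
\def\n{{\boldsymbol n}}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bh{{\boldsymbol h}}
\def\bff{{\boldsymbol f}}
\def\bF{{\boldsymbol F}}
\def\bsig{{\boldsymbol\sigma}}
\def\bbA{{\mathbb A}}
\def\bbE{{\mathbb E}}
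\def\bbI{{\mathbb I}}
\def\bbK{{\mathbb K}}
\def\bbM{{\mathbb M}}
\def\bbS{{\mathbb S}}
\def\Aa{\mathcal{A}}
\def\Dd{\mathcal{D}}
\def\Ff{\mathcal{F}}
\def\Jj{\mathcal{J}}
\def\Kk{\mathcal{K}}
\def\Rr{\mathcal{R}}

\begin{document}

\title{Global weak solutions to the McKenzie equations of viscous compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The McKenzie equations describe the percolation of melt through a rock that creeps and compacts. They couple the transport of the porosity to a Darcy--Stokes system whose shear viscosity, bulk viscosity and permeability all depend on the porosity, and their energy balance gives no control on its gradient. We construct global weak solutions in two and three dimensions for large and possibly discontinuous data. Following an idea of Both and Canc\`es for elastic skeletons, we confine the porosity to an interval by a Lagrange multiplier. No smallness of the viscosity contrast is required. The multiplier can be dispensed with when the bulk viscosity blows up like the inverse of the porosity, provided that either the permeability stays positive or, in a box, the shear viscosity is constant. The proof rests on a pointwise estimate of Osgood type for the oscillations of the porosity. To our knowledge, these are the first global existence results for the multidimensional system with shear stresses.
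\end{abstract}

\section{Viscous compaction: motivation, formulation and main results}\label{sec:1}

\subsection{Introduction}
Partially molten rock is a porous medium whose skeleton flows. Its standard description goes back to McKenzie~\cite{McKenzie84}, Scott and Stevenson~\cite{SS84} and Fowler~\cite{Fowler85}: the melt obeys Darcy's law, and the skeleton is a Stokes fluid which compacts by expelling the melt. The model underlies the simulation of melt extraction beneath mid-ocean ridges and subduction zones~\cite{Katz22}, and it has been adapted to the drainage of temperate ice~\cite{SH16}.

All the coefficients depend strongly on the porosity $\phi$. In particular, melt lowers the shear viscosity. This causes an instability, predicted by Stevenson~\cite{Stevenson89}, in which a deforming rock gathers its melt into narrow bands~\cite{KSH06}. The instability is strongest at the shortest wavelengths, and no term of the model diffuses the porosity. An existence theory therefore has to show that arbitrarily fine oscillations do not appear spontaneously.

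The mathematical results that we know of concern reductions of the model. The Darcy--Stokes system has been studied for a prescribed porosity~\cite{RWKW14,AHT17}. If the shear stresses and the advection by the skeleton are neglected, a scalar equation remains. It is globally well posed in one dimension for some constitutive laws~\cite{SSW07}, and locally well posed in higher dimensions~\cite{ASWY18}. Discontinuous porosities are treated locally in time in~\cite{BBK23}, again without shear, and one-dimensional flows are considered in~\cite{TP19}. Mixture models that retain drag forces but no viscous stress lead instead to cross-diffusion systems, see for instance~\cite{JRX26}. Global existence for the time-dependent McKenzie system in two or three dimensions appears to have remained open.

The difficulty is familiar from compressible fluids, the solid fraction $1-\phi$ playing the role of a density. The compactness method of Lions~\cite{Lions98} and its versions with a density constraint~\cite{LM99,PZ15} rely on the effective viscous flux, and hence on a constant shear viscosity. The extensions to anisotropic stresses in~\cite{BJ18,BB20} concern viscosities that do not depend on the density. Density-dependent shear viscosities are covered by~\cite{BVY22}, but under an algebraic relation between the two viscosities which yields a gradient estimate. The laws used for rocks do not satisfy that relation.

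Our starting point is the work of Both and Canc\`es~\cite{BC23} on two-phase flows in an elastic skeleton. They keep the porosity within its range of validity by a Lagrange multiplier. Their estimates control only the sum of this multiplier and of a mechanical term, and they split the sum by using that the multiplier is a monotone function of the porosity. A nonlocal remainder is then absorbed thanks to a weak coupling assumption. We carry this strategy over to a viscous skeleton. Here the remainder comes from the variations of the shear viscosity, and we control it without any smallness assumption. This gives global weak solutions for arbitrary constitutive laws in presence of the multiplier. We also obtain global solutions without multiplier in two situations: a variable shear viscosity with a permeability bounded from below, and a constant shear viscosity with a degenerate permeability. We do not treat the case where the shear viscosity varies, the permeability degenerates and no bound is imposed. Melting is not included either.

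\subsection{The governing equations}
The medium fills a bounded domain $\O\subset\R^d$, $d\in\{2,3\}$. The melt and the solid have constant densities $\rho_f$ and $\rho_s$. We denote by $\bv$ the velocity of the solid, and by $p$ the pressure of the melt in excess of its hydrostatic value. The conservation of the solid and of the total volume read
\begin{subequations}\label{eq:M}
\begin{align}
\p_t(1-\phi)+\div\big((1-\phi)\bv\big)&=0, \label{eq:M.mass}\\
\div\big(\bv-\bbK(\phi)\grad p\big)&=0, \label{eq:M.darcy}
\end{align}
where $\bbK$ is the permeability tensor divided by the viscosity of the melt. For a $d\times d$ matrix $\bbM$, set
\[
\bbS(\bbM)=\bbM+\bbM^T-\tfrac23(\Tr\bbM)\,\bbI .
\]
As $d\le3$, the linear map $\bbS$ is symmetric and nonnegative. The balance of forces is
\be\label{eq:M.stokes}
-\div\big(\eta(\phi)\bbS(\grad\bv)+P\,\bbI\big)+\grad p=\bF(\phi):=(1-\phi)(\rho_s-\rho_f)\g+\bff .
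\ee
Here $\eta$ is the shear viscosity, $P$ the compaction pressure, $\g$ the gravity and $\bff$ a given body force. McKenzie's closure is $P=\zeta(\phi)\div\bv$, where $\zeta$ is the bulk viscosity. We write it in terms of $m=1/\zeta$, and we allow for a multiplier $\chi$:
\be\label{eq:M.bulk}
\div\bv=m(\phi)(P-\chi).
\ee
\end{subequations}
In the \emph{unconstrained model}, $\chi=0$. In the \emph{constrained model}, the porosity has to remain in an interval $I=[\phi_\flat,\phi^\sharp]$ and, as in~\cite{BC23},
\be\label{eq:chi}
\chi\in\ov\chi(\phi),
\ee
where $\ov\chi$ is the normal cone to $I$. That is, $\chi=0$ inside $I$, $\chi\le0$ at $\phi_\flat$, and $\chi\ge0$ at $\phi^\sharp$. The two models coincide wherever the bounds are not attained. Typical laws are~\cite{Katz22}
\be\label{eq:laws}
\eta(\phi)=\eta_0e^{-\lambda\phi},\qquad \zeta(\phi)=\zeta_0\,\eta(\phi)/\phi,\qquad \bbK(\phi)=k_0\,\phi^n\,\bbI,
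\ee
with $\lambda\ge0$ and $n\in[2,3]$.

We prescribe $\phi(0)=\phi^0$. The boundary is impermeable, $\bv\cdot\n=\bbK(\phi)\grad p\cdot\n=0$, and the solid either sticks to it or slips freely along it.

\subsection{A thermodynamic viewpoint}\label{ssec:thermo}
Apart from the indicator function of $I$, the free energy of the system is gravitational:
\[
\Ff(\phi)=-(\rho_s-\rho_f)\int_\O(1-\phi)\,\g\cdot\x .
\]
Energy is dissipated by shear, by compaction and by percolation, at the rate
\[
\Dd=\int_\O\Big\{\eta(\phi)\bbS(\grad\bv):\grad\bv+m(\phi)(P-\chi)^2+\bbK(\phi)\grad p\cdot\grad p\Big\}.
\]
The multiplier does no work, because $\div\bv$ vanishes where a bound is attained. Multiplying~\eqref{eq:M.darcy} by $p$ and~\eqref{eq:M.stokes} by $\bv$ thus leads to
\be\label{eq:energy}
\Ff(\phi(t))+\int_0^t\Dd=\Ff(\phi^0)+\int_0^t\!\!\int_\O\bff\cdot\bv .
\ee
This is the energy balance of a generalized gradient flow. In contrast with the elastic case, it says nothing about $\grad\phi$.

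Some regularity is nevertheless hidden in~\eqref{eq:M.stokes}. If $\eta$ is constant, taking the divergence shows that the effective viscous flux
\be\label{eq:flux}
\tfrac43\eta\,\div\bv+P=\big(\tfrac43\eta+\zeta(\phi)\big)\div\bv+\chi
\ee
is locally in $H^1$. Neither term on the right is regular by itself. But $\chi$ is nondecreasing in $\phi$, so it can only damp the oscillations of the porosity. This is the counterpart of the splitting in~\cite{BC23}. When $\eta$ depends on $\phi$, the flux~\eqref{eq:flux} contains in addition a singular integral of $\eta(\phi)\bbS(\grad\bv)$, which is neither regular nor small. Section~\ref{sec:defect} deals with this term.

\subsection{Weak formulation and main results}
We write $\|\cdot\|$ for the norm of $L^2(\O)$, $\langle u\rangle$ for the mean value of $u$ over $\O$, and $W=\{u\in H^1(\O)\,:\,\langle u\rangle=0\}$. The space $V$ of velocities is specified in (H\ref{H.dom}) below.

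\begin{Def}\label{def:weak}
A \emph{global weak solution} consists of a weakly continuous map $\phi:\R_+\to L^2(\O)$ with values in $[0,1]$, and of
\[
\bv\in L^\infty_{\rm loc}(\R_+;V),\qquad p\in L^\infty_{\rm loc}(\R_+;W),\qquad P,\chi\in L^\infty_{\rm loc}(\R_+;L^2(\O)),
\]
such that~\eqref{eq:M.bulk} holds almost everywhere, such that
\be\label{eq:w.mass}
\int_{\R_+}\!\int_\O(1-\phi)\big(\p_t\psi+\bv\cdot\grad\psi\big)+\int_\O(1-\phi^0)\psi(0,\cdot)=0\qquad\forall\psi\in C^1_c(\R_+\times\ov\O),
\ee
and such that, for almost every $t$ and with $\bF=\bF(\phi)$,
\begin{subequations}\label{eq:w}
\begin{alignat}{2}
\int_\O\eta(\phi)\bbS(\grad\bv):\grad\bw+\int_\O(P-p)\div\bw&=\int_\O\bF\cdot\bw&\qquad&\forall\bw\in V,\label{eq:w.stokes}\\
\int_\O\bbK(\phi)\grad p\cdot\grad\psi+\int_\O\psi\,\div\bv&=0&&\forall\psi\in H^1(\O).\label{eq:w.darcy}
\end{alignat}
\end{subequations}
Moreover, $\chi=0$ for the unconstrained model, while $\phi\in I$ and~\eqref{eq:chi} hold almost everywhere for the constrained one.
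\end{Def}

We work under the following assumptions.
\begin{enumerate}[{(H}1)]
\item\label{H.dom} Either $\O$ is a bounded connected Lipschitz domain and $V=H^1_0(\O)^d$ (no slip), or $\O=\prod_i(0,L_i)$ is a box and $V=\{\bv\in H^1(\O)^d:\bv\cdot\n=0\text{ on }\p\O\}$ (free slip).
\item\label{H.coef} One has $0\le\phi_\flat<\phi^\sharp\le1$. The functions $\eta$ and $m$ are Lipschitz continuous on $I$, and $\eta>0$. The map $\bbK$ is continuous from $I$ to the symmetric positive definite matrices.
\item\label{H.case} One of the following holds.
\begin{itemize}
\item[(a)] The model is constrained, $\phi^\sharp<1$, and $m>0$ on $I$.
\item[(b)] The model is unconstrained, $\phi^\sharp=1$, $m(\phi_\flat)=0$, and $m>0$ on $(\phi_\flat,1]$.
\end{itemize}
\item\label{H.init} The initial porosity $\phi^0:\O\to I$ is measurable, and $\phi_\flat<\langle\phi^0\rangle<\phi^\sharp$.
\item\label{H.force} The force $\bff$ belongs to $L^\infty(\R_+;L^2(\O)^d)$.
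\end{enumerate}

Let us comment on them. Under (H\ref{H.dom}), fields $\bv,\bw\in V$ satisfy $\int_\O\grad\bv:\grad\bw^T=\int_\O(\div\bv)(\div\bw)$. For the box, this is seen by reflecting them across the faces into periodic fields. Therefore
\be\label{eq:korn}
\int_\O\bbS(\grad\bv):\grad\bw=\int_\O\grad\bv:\grad\bw+\frac13\int_\O(\div\bv)(\div\bw),
\ee
and the left-hand side is coercive on $V$ by the Poincar\'e inequality.

Assumption (H\ref{H.coef}) does not restrict the ratio $\max\eta/\min\eta$, and it imposes no relation between the two viscosities. Case (a) of (H\ref{H.case}) contains the laws~\eqref{eq:laws} for every $0<\phi_\flat<\phi^\sharp<1$. It also contains a constant bulk viscosity. Case (b) contains the viscosities of~\eqref{eq:laws} with $\phi_\flat=0$ and a permeability bounded from below. It also contains the permeability of~\eqref{eq:laws} with $\zeta=\zeta_0\eta/(\phi-\phi_\flat)$, where $\phi_\flat>0$ is a residual porosity. Finally, (H\ref{H.init}) only excludes the two constant states $\phi_\flat$ and $\phi^\sharp$.

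\begin{thm}\label{thm:main}
Under Assumptions {\rm(H\ref{H.dom})--(H\ref{H.force})}, there exists a global weak solution with $\phi\in I$ almost everywhere. It satisfies the energy identity~\eqref{eq:energy} for every $t\ge0$.
\end{thm}

The second result covers the laws~\eqref{eq:laws} with $\lambda=0$, with no multiplier and no modification of the coefficients.

\begin{thm}\label{thm:deg}
Let $\O$ be a box with free slip, let $\eta>0$ be constant, and let $\bff$ be bounded. Let $\bbK$ be continuous from $(0,1)$ to the symmetric positive definite matrices. Let $m$ be positive and locally Lipschitz continuous on $(0,1)$, with $\limsup_{\phi\to0}m(\phi)/\phi<\infty$. If $\phi^0$ is measurable and $0<\un\phi\le\phi^0\le\ov\phi<1$ for two constants $\un\phi,\ov\phi$, then the unconstrained model has a global weak solution. It satisfies~\eqref{eq:energy} and
\be\label{eq:expbounds}
\un\phi\,e^{-C_0t}\le\phi\le1-(1-\ov\phi)e^{-C_0t},
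\ee
where $C_0$ depends neither on $\phi^0$ nor on $\bbK$.
\end{thm}

The proofs are organized as follows. In Section~\ref{sec:reg}, we add a small diffusion to~\eqref{eq:M.mass}, as is usual for compressible fluids~\cite{Lions98}, and we regularize~\eqref{eq:M.bulk} in a way that preserves its monotonicity. Section~\ref{sec:defect} contains the main estimate. If $\delta$ is the local variance of an oscillating sequence of porosities, then the rate at which compaction increases $\delta$ is at most $\delta\log(e/\delta)$ times a square integrable function. In Section~\ref{sec:limit}, an Osgood argument along the flow shows that $\delta$ remains zero, and Theorem~\ref{thm:main} follows. Theorem~\ref{thm:deg} is proved in Section~\ref{sec:deg} by showing that the constraint is never active.

Unless stated otherwise, $C$ denotes a constant that depends only on the data in (H\ref{H.dom})--(H\ref{H.force}).

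\section{The regularized system}\label{sec:reg}

\subsection{Regularization}
Denote by $\Pi_J$ the projection of $\R$ onto a closed interval $J$. For $\eps\in(0,1]$ and $\phi\in I$, set
\[
J_\eps(\phi)=\Big[\frac{\phi_\flat-\phi}\eps,\frac{\phi^\sharp-\phi}\eps\Big]\quad\text{in case (a)},\qquad
J_\eps(\phi)=\Big[-\frac1\eps,\frac1\eps\Big]\quad\text{in case (b)}.
\]
We replace~\eqref{eq:M.bulk} by
\be\label{eq:R}
\div\bv=\Rr_\eps(\phi,P):=\Pi_{J_\eps(\phi)}\big(m(\phi)P\big).
\ee
In case (a), this imposes the bounds on $\phi+\eps\div\bv$ rather than on $\phi$, in the spirit of time-stepping schemes for contact problems~\cite{Maury06}. The law~\eqref{eq:R} is monotone with respect to $P$, and the constraint acts monotonically with respect to $\phi$. Both properties will be needed. We set $m^\sharp=\max_Im$.

\begin{lem}\label{lem:R}
The function $\Rr_\eps$ is continuous and has the following properties.
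\begin{enumerate}[\rm(i)]
\item One has $\Rr_\eps(\phi,0)=0$ and $|\Rr_\eps(\phi,P)|\le\min\{1/\eps,m(\phi)|P|\}$. For all $P,Q\in\R$,
\[
\big(\Rr_\eps(\phi,P)-\Rr_\eps(\phi,Q)\big)^2\le m^\sharp\big(\Rr_\eps(\phi,P)-\Rr_\eps(\phi,Q)\big)(P-Q).
\]
\item In case {\rm(a)}, if $r=\Rr_\eps(\phi,P)$, then $P-r/m(\phi)\in\ov\chi(\phi+\eps r)$.
\item Given $\nu>0$ and $Z\in\R$, define
\[
b(\phi)=\Pi_{J_\eps(\phi)}\Big(\frac{m(\phi)Z}{1+\nu m(\phi)}\Big).
\]
Then $b(\phi)=\Rr_\eps(\phi,Z-\nu b(\phi))$ and $|b(\phi)|\le m^\sharp|Z|$. For all $\phi,\phi'\in I$,
\be\label{eq:osl}
\big(b(\phi)-b(\phi')\big)(\phi-\phi')\le\operatorname{Lip}(m)\,|Z|\,(\phi-\phi')^2 .
\ee
\end{enumerate}
\end{lem}

\begin{proof}
The interval $J_\eps(\phi)$ contains $0$ and is contained in $[-1/\eps,1/\eps]$. The function $\Rr_\eps(\phi,\cdot)$ is nondecreasing and $m^\sharp$-Lipschitz continuous. This gives (i).

Next, $r=\Pi_J(s)$ if and only if $r\in J$ and $s-r$ lies in the normal cone to $J$ at $r$. This gives (ii). It also gives the first identity in (iii), because
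\[
m(Z-\nu b)-b=(1+\nu m)\Big(\frac{mZ}{1+\nu m}-b\Big).
\]
Finally, $\Pi_J(s)$ is $1$-Lipschitz continuous in $s$ and nondecreasing in the endpoints of $J$, and the endpoints of $J_\eps(\phi)$ are nonincreasing in $\phi$. Since $m\mapsto m/(1+\nu m)$ is $1$-Lipschitz continuous on $\R_+$, we obtain~\eqref{eq:osl}.
\end{proof}

\subsection{The Darcy--Stokes problem with frozen porosity}
For $\kappa\in(0,1]$, let $\Aa_\kappa$ be the set of measurable functions $\phi:\O\to I$ such that both $\{\phi\ge\phi_\flat+\kappa\}$ and $\{\phi\le\phi^\sharp-\kappa\}$ have measure at least $\kappa$. We equip it with the $L^2(\O)$ distance.

\begin{prop}\label{prop:ell}
For $\phi\in\Aa_\kappa$ and $\bF\in L^2(\O)^d$, the problem~\eqref{eq:w}, \eqref{eq:R} has a solution $(\bv,p,P)\in V\times W\times L^2(\O)$. Every solution satisfies
\be\label{eq:ell.est}
\|\bv\|_{H^1}+\|p\|_{H^1}\le C\|\bF\|,\qquad\|P\|\le C_\kappa(1+\|\bF\|^2),
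\ee
with constants independent of $\eps$. The functions $\bv$, $p$ and $P-\langle P\rangle$ are unique and depend continuously on $(\phi,\bF)$, and $P$ can be chosen as a Borel function of $(\phi,\bF)$.
\end{prop}

\begin{proof}
For $\bv\in V$ one has $\int_\O\div\bv=0$, so~\eqref{eq:w.darcy} has a unique solution $p[\bv]\in W$. The form
\[
a(\bv,\bw)=\int_\O\eta(\phi)\bbS(\grad\bv):\grad\bw+\int_\O\bbK(\phi)\grad p[\bv]\cdot\grad p[\bw]
\]
is symmetric and bounded on $V$, and it is coercive by~\eqref{eq:korn}. With $p=p[\bv]$, equation~\eqref{eq:w.stokes} becomes
\[
a(\bv,\bw)=\int_\O\bF\cdot\bw-\int_\O P\div\bw\qquad\forall\bw\in V.
\]
Denote its solution by $\bv[P]$. The Ne\v cas inequality, which bounds $\|P-\langle P\rangle\|$ by $C\|\grad P\|_{H^{-1}}$ on a bounded connected Lipschitz domain~\cite[Chapter IV]{BF13}, gives
\be\label{eq:necas}
\|P-\langle P\rangle\|\le C\big(\|\bv[P]\|_{H^1}+\|\bF\|\big).
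\ee
Set $\widehat\Rr(\phi,P)=\int_0^P\Rr_\eps(\phi,s)\,\d s\ge0$ and
\[
\Jj(P)=\frac12a(\bv[P],\bv[P])+\int_\O\widehat\Rr(\phi,P).
\]
This functional is convex and $C^1$ on $L^2(\O)$, with gradient $\Rr_\eps(\phi,P)-\div\bv[P]$. The solutions of our problem thus correspond exactly to the minimizers of $\Jj$.

Let us show that $\Jj$ is coercive. Put $A_-=\{\phi\ge\phi_\flat+\kappa\}$. Put $A_+=\{\phi\le\phi^\sharp-\kappa\}$ in case (a), and $A_+=A_-$ in case (b). On $A_\pm$, the function $m(\phi)$ is bounded from below by some $m_\kappa>0$, and $\pm\kappa\in J_\eps(\phi)$. Hence $\widehat\Rr(\phi,P)\ge\pm\kappa P-\kappa^2/m_\kappa$ on $A_\pm$, for all $P\in\R$. We integrate this over the set whose sign is that of $\langle P\rangle$, and we use~\eqref{eq:necas} and Young's inequality. The result is
\[
\Jj(P)\ge C^{-1}\|P-\langle P\rangle\|^2+\kappa^2|\langle P\rangle|-C_\kappa(1+\|\bF\|^2).
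\]
So $\Jj$ has a minimizer. Since $\Jj(0)\le C\|\bF\|^2$, every minimizer obeys the second bound in~\eqref{eq:ell.est}. The first one follows by choosing $\bw=\bv$ and $\psi=p$ in~\eqref{eq:w}, because $P\div\bv\ge0$.

Now let $(\bv',p',P')$ be a solution for other data $(\phi',\bF')$. Subtract the equations and test them with $\bv'-\bv$ and $p'-p$. The term $(P'-P)\big(\Rr_\eps(\phi',P')-\Rr_\eps(\phi',P)\big)$ is nonnegative and can be dropped. In view of~\eqref{eq:ell.est}, we get
\begin{multline*}
\|\bv'-\bv\|_{H^1}^2+\|p'-p\|_{H^1}^2\le C'\Big(\|(\eta(\phi')-\eta(\phi))\grad\bv\|+\|(\bbK(\phi')-\bbK(\phi))\grad p\|\\
+\|\Rr_\eps(\phi',P)-\Rr_\eps(\phi,P)\|+\|\bF'-\bF\|\Big),
\end{multline*}
where $C'$ depends on $\kappa$ and on a bound for $\|\bF\|+\|\bF'\|$. This proves the uniqueness of $(\bv,p)$ and, by dominated convergence, its continuity. The same then holds for $P^o=P-\langle P\rangle$, by~\eqref{eq:w.stokes} and the Ne\v cas inequality.

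By monotonicity, $P^o+s$ is a solution if and only if $s$ is a zero of the nondecreasing function $s\mapsto\int_\O\Rr_\eps(\phi,P^o+s)$. We choose the smallest zero. It is at most $s$ if and only if this integral is nonnegative, so it is a Borel function of $(\phi,\bF)$.
\end{proof}

\subsection{Unfreezing the porosity}
We now couple the previous problem with
\be\label{eq:par}
\langle\p_t\phi,\psi\rangle_{(H^1)',H^1}+\int_\O\big((1-\phi)\bv+\eps\grad\phi\big)\cdot\grad\psi=0\quad\forall\psi\in H^1(\O),\qquad\phi(0)=\phi^0 .
\ee
Its solutions are sought in $X_T=L^2((0,T);H^1(\O))\cap H^1((0,T);H^1(\O)')$. We start with a comparison principle.

\begin{lem}\label{lem:barrier}
Let $\bv\in L^\infty((0,T);V)$ satisfy $|\div\bv|\le1/\eps$, let $\phi\in X_T$ solve~\eqref{eq:par}, and let $\ell\in C^1([0,T])$. Fix a sign $\pm$. Assume that $\pm(\phi^0-\ell(0))\le0$, and that
\[
\pm\big((1-\ell)\div\bv-\ell'\big)\le0\quad\text{a.e. on }\{\pm(\phi-\ell)>0\}.
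\]
Then $\pm(\phi-\ell)\le0$ almost everywhere.
\end{lem}

\begin{proof}
Let $w$ be the positive part of $\pm(\phi-\ell)$, and choose $\psi=\pm w$ in~\eqref{eq:par}. Since $1-\phi=1-\ell\mp w$ on $\{w>0\}$ and $\bv\cdot\n=0$, we find
\[
\frac12\frac{\d}{\d t}\|w\|^2+\eps\|\grad w\|^2=\pm\int_\O w\big((1-\ell)\div\bv-\ell'\big)-\frac12\int_\O w^2\div\bv\le\frac1{2\eps}\|w\|^2 .
\]
Gronwall's lemma gives $w=0$.
\end{proof}

\begin{prop}\label{prop:reg}
For every $\eps\in(0,1]$ and $T>0$, there exists $(\phi,\bv,p,P)$, with $\phi\in X_T$ taking its values in $I$, which satisfies~\eqref{eq:par}, \eqref{eq:w} with $\bF=\bF(\phi)$, and~\eqref{eq:R} for almost every $t\in(0,T)$. For almost every $t$,
\be\label{eq:unif}
\|\bv(t)\|_{H^1}+\|p(t)\|_{H^1}+\|P(t)\|\le C,\qquad\eps\int_0^t\|\grad\phi\|^2\le C(1+t).
\ee
Moreover, $c=1-\phi$ satisfies, for all $\psi\in C^1(\ov\O)$,
\be\label{eq:square}
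\frac{\d}{\d t}\int_\O c^2\psi=\int_\O c^2\big(\bv\cdot\grad\psi-\psi\,\div\bv\big)-2\eps\int_\O\big(|\grad c|^2\psi+c\,\grad c\cdot\grad\psi\big).
\ee
\end{prop}

\begin{proof}
Put $R=|\O|^{1/2}(1+e^{T/(2\eps)})$. Let $\Kk$ be the closed convex set of all $\tilde\phi\in L^2((0,T)\times\O)$ such that $\langle\tilde\phi(t)\rangle=\langle\phi^0\rangle$ and $\|\tilde\phi(t)\|\le R$ for almost every $t$. For such a function, the Cauchy--Schwarz inequality gives
\be\label{eq:kappa}
\big(\langle\phi^0\rangle-\phi_\flat-\kappa\big)|\O|\le\big(R+|\O|^{1/2}\big)\,\big|\{\tilde\phi(t)\ge\phi_\flat+\kappa\}\big|^{1/2},
\ee
and there is a similar inequality at $\phi^\sharp$. By (H\ref{H.init}), $\Pi_I\tilde\phi(t)$ therefore belongs to $\Aa_\kappa$ for some $\kappa=\kappa(R)>0$.

Let $(\bv,p,P)(t)$ be given by Proposition~\ref{prop:ell} with the data $\Pi_I\tilde\phi(t)$ and $\bF(\Pi_I\tilde\phi(t))$. Then $\bv$ is bounded in $L^\infty((0,T);V)$, and $|\div\bv|\le1/\eps$. With this velocity, \eqref{eq:par} is a linear parabolic problem for $c=1-\phi$. Its bilinear form is bounded on $H^1(\O)$, because $H^1(\O)\subset L^6(\O)$. It satisfies G\aa rding's inequality, because
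\[
-\int_\O c\,\bv\cdot\grad c=\frac12\int_\O c^2\div\bv\ge-\frac1{2\eps}\|c\|^2 .
\]
Hence~\eqref{eq:par} has a unique solution $\phi\in X_T$. Its mean value is conserved and $\|c(t)\|\le e^{t/(2\eps)}|\O|^{1/2}$, so $\phi\in\Kk$.

The image of the map $\tilde\phi\mapsto\phi$ is bounded in $X_T$. It is thus relatively compact in $\Kk$, by the Aubin--Lions lemma. If $\tilde\phi_j\to\tilde\phi$ in $\Kk$, then $\bv_j\to\bv$ in $L^2((0,T);V)$ by Proposition~\ref{prop:ell} and dominated convergence. Every limit point of $\phi_j$ then solves~\eqref{eq:par} with the velocity $\bv$, so the map is continuous. Schauder's theorem provides a fixed point $\phi$.

For this fixed point, $\div\bv=\Rr_\eps(\Pi_I\phi,P)$. In both cases of (H\ref{H.case}), this implies that $\div\bv\ge0$ on $\{\phi<\phi_\flat\}$ and that $(1-\phi^\sharp)\div\bv\le0$ on $\{\phi>\phi^\sharp\}$. Lemma~\ref{lem:barrier}, applied with $\ell=\phi_\flat$ and with $\ell=\phi^\sharp$, shows that $\phi\in I$.

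We may now use~\eqref{eq:kappa} with $|\O|^{1/2}$ in place of $R$. So $\phi(t)\in\Aa_\kappa$ with $\kappa$ independent of $\eps$ and $T$, and the first bound in~\eqref{eq:unif} follows from~\eqref{eq:ell.est}. Testing~\eqref{eq:par} with $-2c\psi$ gives~\eqref{eq:square}. The choice $\psi=1$ gives the second bound in~\eqref{eq:unif}.
\end{proof}

\section{Oscillations of the porosity at a fixed time}\label{sec:defect}

Time plays no role in this section. We use the nondecreasing modulus
\[
\omega(s)=s\log(e/s)\quad\text{for }s\in(0,1],\qquad\omega(0)=0.
\]

\begin{prop}\label{prop:defect}
Let $\eps_n\in(0,1]$, let $\phi_n:\O\to I$ be measurable, and let $\bv_n\in H^1(\O)^d$ and $P_n\in L^2(\O)$ satisfy
\be\label{eq:static}
\div\big(\eta(\phi_n)\bbS(\grad\bv_n)+P_n\bbI\big)=\bh_n,\qquad\div\bv_n=\Rr_{\eps_n}(\phi_n,P_n)\qquad\text{in }\O,
\ee
where $\bh_n$ is bounded in $L^2(\O)^d$. Assume that, weakly in $L^2(\O)$,
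\begin{gather*}
\phi_n\wto\phi,\qquad(\phi_n-\phi)^2\wto\delta,\qquad\grad\bv_n\wto\bbA,\qquad P_n\wto P,\\
\big((1-\phi)^2-(1-\phi_n)^2\big)\div\bv_n\wto\Theta .
\end{gather*}
Then
\be\label{eq:defect}
\Theta\le C\,(|\bbA|+|P|)\,\omega(\delta)\qquad\text{a.e. in }\O,
\ee
where $C$ depends only on $d$, $\eta$ and $m$.
\end{prop}

The idea is to compare $\bv_n$, near a given point, with a flow that has a \emph{constant} shear viscosity but the \emph{same} oscillating bulk law. For that flow the effective flux~\eqref{eq:flux} is constant, so its compaction rate is explicit and bounded, whatever the size of the multiplier. We use the blow-up method of Fonseca and M\"uller~\cite{FM92}, the div-curl argument of Murat and Tartar~\cite{Murat78}, and Yudovich's choice of exponent~\cite{Yudovich63}. A comparison of energies at the level of weak limits also appears in~\cite{BB20}.

\begin{proof}
\emph{Step 1: blow-up.} Up to a subsequence, $|\grad\bv_n|^2+P_n^2+|\bh_n|^2$ converges weakly-$\star$ to a finite measure $\mu$ on $\ov\O$. The five sequences
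\be\label{eq:five}
\phi_n,\qquad\phi_n^2,\qquad\grad\bv_n,\qquad P_n,\qquad(1-\phi_n)^2\div\bv_n
\ee
converge weakly to $\phi$, $\phi^2+\delta$, $\bbA$, $P$ and $(1-\phi)^2\Tr\bbA-\Theta$ respectively. Almost every $\x_0\in\O$ is a Lebesgue point of these five limits and satisfies
\[
\limsup_{r\to0}r^{-d}\mu(\ov{B_r(\x_0)})<\infty .
\]
Fix such a point, and indicate the values at $\x_0$ by a subscript $0$.

Let $B$ be the unit ball, let $r_j\to0$, and write $\x=\x_0+r_j\y$ with $\y\in B$. As functions of $\y$, the five limits converge in $L^1(B)$ to their values at $\x_0$. We can therefore choose $n_j\to\infty$ so fast that the functions~\eqref{eq:five} with $n=n_j$, regarded as functions of $\y$, are bounded in $L^2(B)$ and converge weakly to these same constants. We can also require that $\bh_{n_j}(\x_0+r_j\,\cdot)$ be bounded in $L^2(B)$.

From now on, $\phi_j$, $P_j$, $\bv_j$ and $\bh_j$ denote the functions
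\[
\phi_{n_j}(\x),\qquad P_{n_j}(\x),\qquad r_j^{-1}\bv_{n_j}(\x)+\text{const},\qquad r_j\bh_{n_j}(\x)
\]
of $\y$, where the constant is such that $\bv_j$ has zero mean on $B$. We write $\eps_j$ for $\eps_{n_j}$. These functions satisfy~\eqref{eq:static} in $B$, and $\bh_j\to0$ in $L^2(B)$. Set
\[
e_j=\phi_j-\phi_0,\qquad g_j=(1-\phi_0)^2-(1-\phi_j)^2=(2-\phi_0-\phi_j)\,e_j .
\]
Then $\bv_j\wto\bbA_0\y$ in $H^1(B)$ and, weakly in $L^2(B)$,
\be\label{eq:blow}
e_j\wto0,\qquad e_j^2\wto\delta_0,\qquad g_j\wto-\delta_0,\qquad P_j\wto P_0,\qquad g_j\div\bv_j\wto\Theta_0 .
\ee
If $\delta_0=0$, then $g_j\to0$ strongly and $\Theta_0=0$. We assume henceforth that $\delta_0\in(0,1]$, and we put $\Lambda=|\bbA_0|+|P_0|$.

\medskip
\emph{Step 2: the comparison flow.} Let
\[
\eta_0=\eta(\phi_0),\qquad\nu=\tfrac43\eta_0,\qquad Z=\nu\Tr\bbA_0+P_0 ,
\]
so that $|Z|\le C\Lambda$. Let $b^{(j)}$ be the function of Lemma~\ref{lem:R}(iii) associated with $\eps_j$, $\nu$ and $Z$. Define on $B$
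\[
b_j=b^{(j)}(\phi_j),\qquad Q_j=Z-\nu b_j .
\]
Then $b_j=\Rr_{\eps_j}(\phi_j,Q_j)$ and $|b_j|\le C\Lambda$. Up to a subsequence, $b_j$ converges weakly-$\star$ in $L^\infty(B)$ to some $\ov b$.

Let $\bu_j$ be the gradient of the Newtonian potential of $b_j-\ov b$, extended by zero outside $B$. Then $\div\bu_j=b_j-\ov b$ in $B$, and $\bu_j\wto0$ in $H^1(B)$. The norm of a Calder\'on--Zygmund operator on $L^q(\R^d)$ is $O(q)$ for $q\ge2$, see~\cite[Chapter II]{Stein70}. Hence
\be\label{eq:CZ}
\|\grad\bu_j\|_{L^q(B)}\le Cq\Lambda\qquad\forall q\in[2,\infty).
\ee
We introduce the strain rate $\bbE_j=\bbA_0+\grad\bu_j$ and the two stresses
\[
\bsig_j=\eta(\phi_j)\bbS(\grad\bv_j)+P_j\bbI,\qquad\bsig_j^0=\eta_0\bbS(\bbE_j)+Q_j\bbI .
\]
Since $\bu_j$ is a gradient, $\div\bbS(\grad\bu_j)=\frac43\grad(b_j-\ov b)$. Therefore
\be\label{eq:divs}
\div\big(\bsig_j-\bsig_j^0-\nu\ov b\,\bbI\big)=\bh_j\qquad\text{in }B.
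\ee

\medskip
\emph{Step 3: the energy of the difference.} Fix $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $\theta\not\equiv0$. The field $\bw_j=\bv_j-\bbA_0\y-\bu_j$ tends to $0$ weakly in $H^1(B)$ and strongly in $L^2(B)$. Its gradient is $\bbM_j=\grad\bv_j-\bbE_j$. The stresses are bounded in $L^2(B)$, so testing~\eqref{eq:divs} with $\theta\bw_j$ yields
\be\label{eq:divcurl}
\int_B\theta\,(\bsig_j-\bsig_j^0):\bbM_j\longrightarrow0 .
\ee
As $\Tr\bbM_j=(\div\bv_j-b_j)-(\Tr\bbA_0-\ov b)$, the integrand splits into
\[
(\bsig_j-\bsig_j^0):\bbM_j=T_j^1+T_j^2+T_j^3,
\]
where
\begin{align*}
T_j^1&=\eta(\phi_j)\bbS(\bbM_j):\bbM_j+\big(\eta(\phi_j)-\eta_0\big)\bbS(\bbE_j):\bbM_j,\\
T_j^2&=(P_j-Q_j)(\div\bv_j-b_j),\\
T_j^3&=-(P_j-Q_j)(\Tr\bbA_0-\ov b).
\end{align*}
Since $\bbS$ is symmetric and nonnegative, completing the square gives
\[
T_j^1\ge-\frac{(\eta(\phi_j)-\eta_0)^2}{4\eta(\phi_j)}\,\bbS(\bbE_j):\bbE_j\ge-Ce_j^2|\bbE_j|^2 .
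\]
The rates $\div\bv_j$ and $b_j$ are the images of $P_j$ and $Q_j$ by the same map $\Rr_{\eps_j}(\phi_j,\cdot)$. By Lemma~\ref{lem:R}(i),
\[
T_j^2\ge(\div\bv_j-b_j)^2/m^\sharp .
\]
Finally, our choice of $Z$ implies that $P_j-Q_j\wto-\nu(\Tr\bbA_0-\ov b)$. So $\int_B\theta\,T_j^3$ has a nonnegative limit. We deduce from~\eqref{eq:divcurl} that
\be\label{eq:comp}
\limsup_j\int_B\theta\,(\div\bv_j-b_j)^2\le C\limsup_j\int_Be_j^2|\bbE_j|^2 .
\ee

Because $|e_j|\le1$, H\"older's inequality and~\eqref{eq:CZ} give, for every $q\ge2$,
\[
\limsup_j\int_Be_j^2|\bbE_j|^2\le\limsup_j\Big(\int_Be_j^2\Big)^{1-1/q}\|\bbE_j\|_{L^{2q}(B)}^2\le Cq^2\Lambda^2\delta_0^{1-1/q}.
\]
We choose $q=1+\log(e/\delta_0)$, for which $\delta_0^{-1/q}\le e$. Then~\eqref{eq:comp} becomes
\be\label{eq:comp2}
\limsup_j\int_B\theta\,(\div\bv_j-b_j)^2\le C\Lambda^2\,\delta_0\log^2(e/\delta_0).
\ee

\medskip
\emph{Step 4: splitting by monotonicity.} Write
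\[
g_j\div\bv_j=g_j(\div\bv_j-b_j)+g_j\big(b^{(j)}(\phi_j)-b^{(j)}(\phi_0)\big)+g_j\,b^{(j)}(\phi_0).
\]
We multiply by $\theta$, integrate over $B$, and estimate the upper limit of each term. Note that $g_j$ is the product of $e_j$ by a factor in $[0,2]$.

By the Cauchy--Schwarz inequality, \eqref{eq:blow} and~\eqref{eq:comp2}, the first term contributes at most $C\Lambda\,\omega(\delta_0)$. By~\eqref{eq:osl}, the second one is bounded from above by $C\Lambda e_j^2$, and it contributes at most $C\Lambda\delta_0$. This is where the monotonicity of the constraint removes all dependence on $\eps_j$. In the third term, $b^{(j)}(\phi_0)$ is a number bounded by $C\Lambda$ and $g_j\wto-\delta_0$, so this term also contributes at most $C\Lambda\delta_0$. Altogether, $\Theta_0\int_B\theta\le C\Lambda\,\omega(\delta_0)$, which is~\eqref{eq:defect} at $\x_0$.
\end{proof}

\section{Concluding the proof of Theorem~\ref{thm:main}}\label{sec:limit}

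\subsection{Renormalization}
Below, a relation $\p_tu+\div(u\bv)\le g$ with initial value $u^0$ means that
\[
-\int_{\R_+}\!\int_\O u\,(\p_t\psi+\bv\cdot\grad\psi)-\int_\O u^0\psi(0,\cdot)\le\int_{\R_+}\!\int_\O g\,\psi
\]
for all nonnegative $\psi\in C_c^1(\R_+\times\ov\O)$. Equalities are understood in the same way. We need the following form of the theory of DiPerna and Lions~\cite{DL89}.

\begin{lem}\label{lem:DL}
Let $\bv\in L^\infty(\R_+;H^1(\O)^d)$ and $g\in L^\infty(\R_+;L^1(\O))$. Let $u=(u_1,u_2)$ be bounded and nonnegative, with a bounded nonnegative initial value $u^0$, and assume that
\[
\p_tu_1+\div(u_1\bv)=0,\qquad\p_tu_2+\div(u_2\bv)\le g .
\]
If $G\in C^1(\R_+^2)$ satisfies $G(0)=0$ and $\p_2G\ge0$, then
\[
\p_tG(u)+\div\big(G(u)\bv\big)\le\p_2G(u)\,g+\big(G(u)-u\cdot DG(u)\big)\div\bv,
\]
with initial value $G(u^0)$. Equality holds if $G$ depends only on $u_1$.
\end{lem}

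\begin{proof}
Extend $\bv$ to $L^\infty(\R_+;H^1(\R^d)^d)$, and extend $u$, $u^0$ and $g$ by zero outside $\O$. For $t<0$, set $u=u^0$, $\bv=0$ and $g=0$. The two relations then hold in the sense of distributions on $\R^{1+d}$.

Let a superscript $\tau$ denote mollification in space. By the commutator lemma~\cite[Lemma II.1]{DL89},
\[
\p_tu_2^\tau+\bv\cdot\grad u_2^\tau\le g^\tau-u_2^\tau\div\bv+r^\tau,\qquad r^\tau\to0\text{ in }L^1_{\rm loc}.
\]
The same holds for $u_1$, with equality and without $g$. In particular $\p_tu_1^\tau$ is locally integrable, and $\p_tu_2^\tau$ is bounded from above by a locally integrable function. After a further mollification in time, which is then removed, we may multiply these relations by $\p_1G(u^\tau)$ and by $\p_2G(u^\tau)\ge0$, and apply the chain rule. It remains to let $\tau\to0$. All the terms of the limit vanish outside $\O$.
\end{proof}

\subsection{Weak limits}
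Let $(\phi_n,\bv_n,p_n,P_n)$ be given by Proposition~\ref{prop:reg} with $\eps=\eps_n=1/n$ and $T=n$, and set $c_n=1-\phi_n$. All convergences below hold on every bounded time interval, along a diagonal subsequence. By~\eqref{eq:unif},
\[
(\bv_n,p_n,P_n)\wto(\bv,p,P)\quad\text{weakly-$\star$ in }L^\infty_{\rm loc}(\R_+;V\times W\times L^2(\O)).
\]
The limit obeys the first bound in~\eqref{eq:unif}. Moreover, $\eps_n\grad\phi_n\to0$ in $L^2$.

Let $\psi\in C^1(\ov\O)$. The functions $t\mapsto\int_\O c_n\psi$ are equicontinuous by~\eqref{eq:par}. The functions $t\mapsto\int_\O c_n^2\psi$ have uniformly bounded variation by~\eqref{eq:square}. We apply the theorems of Arzel\`a--Ascoli and Helly to a countable dense family of functions $\psi$. This gives a weakly continuous $c=1-\phi$, with $\phi\in I$, and a function $\delta$ with values in $[0,1]$, such that for \emph{every} $t\ge0$
\be\label{eq:everyt}
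c_n(t)\wto c(t),\qquad c_n(t)^2\wto c(t)^2+\delta(t)\qquad\text{weakly in }L^2(\O).
\ee
Thus $\delta(t)$ is the weak limit of $(\phi_n(t)-\phi(t))^2$.

The embedding of $L^2(\O)$ into $H^1(\O)'$ is compact. By dominated convergence, the convergences~\eqref{eq:everyt} are therefore strong in $L^2((0,T);H^1(\O)')$. It follows that $c_n\bv_n\wto c\,\bv$ and $c_n^2\bv_n\wto(c^2+\delta)\bv$. We can now pass to the limit in~\eqref{eq:par}, which gives~\eqref{eq:w.mass}.

Let $\Theta$ be the weak-$\star$ limit in $L^\infty_{\rm loc}(\R_+;L^2(\O))$ of
\[
\Theta_n=(c^2-c_n^2)\div\bv_n .
\]
Passing to the limit in~\eqref{eq:square} with nonnegative test functions, we find
\[
\p_t(c^2+\delta)+\div\big((c^2+\delta)\bv\big)\le\Theta-c^2\div\bv,
\]
with initial value $(1-\phi^0)^2$. On the other hand, Lemma~\ref{lem:DL} shows that $\p_tc^2+\div(c^2\bv)=-c^2\div\bv$, with the same initial value. By subtraction,
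\be\label{eq:delta}
\p_t\delta+\div(\delta\bv)\le\Theta,\qquad\text{with initial value }0 .
\ee

\subsection{Strong convergence of the porosity}
No compactness in time is available for $\bv_n$ and $P_n$. We therefore apply Proposition~\ref{prop:defect} at each time separately, and we keep only a consequence that does not depend on the subsequence.

\begin{lem}\label{lem:Theta}
For every $T>0$ and every nonnegative $\psi\in L^\infty((0,T)\times\O)$,
\[
\int_0^T\!\!\int_\O\psi\,\Theta\le C\int_0^T\big\|\psi(t)\,\omega(\delta(t))\big\|\,\d t .
\]
\end{lem}

\begin{proof}
For almost every $t$, the functions $(\phi_n,\bv_n,P_n)(t)$ satisfy~\eqref{eq:static} for all $n>t$, with $\bh_n=\grad p_n(t)-\bF(\phi_n(t))$. By~\eqref{eq:unif}, $\bh_n$ is bounded in $L^2(\O)^d$.

Fix such a $t$. Choose a subsequence along which $\int_\O\psi(t)\Theta_n(t)$ tends to its upper limit, and along which $\grad\bv_n(t)$, $P_n(t)$ and $\Theta_n(t)$ converge weakly. The weak limits of the first two have norms at most $C$. By~\eqref{eq:everyt}, the functions $\phi(t)$ and $\delta(t)$ do not depend on this subsequence. Proposition~\ref{prop:defect} and the Cauchy--Schwarz inequality then give
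\[
\limsup_n\int_\O\psi(t)\Theta_n(t)\le C\big\|\psi(t)\,\omega(\delta(t))\big\| .
\]
The integrals on the left are bounded uniformly in $n$ and $t$, so Fatou's lemma concludes the proof.
\end{proof}

\begin{prop}\label{prop:strong}
One has $\delta=0$ almost everywhere. Hence $\phi_n\to\phi$ in $L^2((0,T)\times\O)$ for every $T>0$.
\end{prop}

\begin{proof}
We use a logarithmic renormalization in the spirit of~\cite{CDL08}. Extend $\omega$ by $1$ on $(1,\infty)$ and, for $\tau>0$, set
\[
\beta_\tau(s)=\int_0^s\frac{\d\sigma}{\omega(\sigma)+\tau}.
\]
On $[0,1]$ one has $s\,\beta_\tau'(s)\le\omega(s)\beta_\tau'(s)\le1$.

Apply Lemma~\ref{lem:DL} to~\eqref{eq:w.mass} and~\eqref{eq:delta}, with $G(c,\delta)=c\,\beta_\tau(\delta)$ and with test functions that depend only on time. For almost every $T$, this gives
\[
\int_\O c(T)\,\beta_\tau(\delta(T))\le\int_0^T\!\!\int_\O c\,\beta_\tau'(\delta)\,\big(\Theta-\delta\,\div\bv\big).
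\]
We estimate the first term on the right by Lemma~\ref{lem:Theta} with $\psi=c\,\beta_\tau'(\delta)$, and the second one by~\eqref{eq:unif}. Therefore
\[
\int_\O c(T)\,\beta_\tau(\delta(T))\le CT,
\]
where $C$ does not depend on $\tau$.

Since $1/\omega$ is not integrable at $0$, the quantity $\beta_\tau(s)$ increases to $+\infty$ as $\tau\downarrow0$, for every $s>0$. By monotone convergence, $\delta=0$ almost everywhere on $\{c>0\}$. Finally, $c_n^2\le c_n$ implies $\delta\le c$, so $\delta$ also vanishes on $\{c=0\}$.
\end{proof}

\subsection{Identification of the limit}
By Proposition~\ref{prop:strong}, the coefficients $\eta(\phi_n)$, $m(\phi_n)$ and $\bbK(\phi_n)$ converge boundedly and almost everywhere along a subsequence. We can thus pass to the limit in the equations~\eqref{eq:w}, after integrating them against test functions of time. By separability, the limit satisfies~\eqref{eq:w} for almost every $t$.

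In case (b), the definition~\eqref{eq:R} gives $|\div\bv_n-m(\phi_n)P_n|\le\eps_n(m^\sharp P_n)^2$. The right-hand side tends to $0$ in $L^1$. Hence~\eqref{eq:M.bulk} holds with $\chi=0$.

In case (a), the functions $\chi_n=P_n-\div\bv_n/m(\phi_n)$ converge weakly in $L^2$ to $\chi=P-\div\bv/m(\phi)$, which is~\eqref{eq:M.bulk}. By Lemma~\ref{lem:R}(ii),
\[
\chi_n\,\big(\phi_n+\eps_n\div\bv_n-s\big)\ge0\qquad\forall s\in I .
\]
The second factor converges strongly in $L^2$ to $\phi-s$. So $\chi\,(\phi-s)\ge0$ almost everywhere, for $s=\phi_\flat$ and for $s=\phi^\sharp$. This is~\eqref{eq:chi}. We have obtained a global weak solution.

It remains to prove~\eqref{eq:energy}. We first check that $\chi\div\bv=0$ in case (a), by an argument similar to one in~\cite{LM99}. Let $c^\star>0$ be one of the numbers $1-\phi_\flat$ and $1-\phi^\sharp$. Take $\gamma\in C_c^1(\R)$ with $\gamma'(0)=1$, and apply Lemma~\ref{lem:DL} with $G(c)=\tau\gamma((c-c^\star)/\tau)$ for small $\tau$. As $\tau\to0$, $G$ tends uniformly to $0$, while $G'$ tends boundedly to the characteristic function of $\{c^\star\}$. Hence $\div\bv=0$ almost everywhere on $\{c=c^\star\}$. Since $\chi$ vanishes outside these two sets, $\chi\div\bv=0$.

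In both cases, we therefore have $P\div\bv=m(\phi)(P-\chi)^2$. Choosing $\bw=\bv$ and $\psi=p$ in~\eqref{eq:w} gives $\Dd=\int_\O\bF(\phi)\cdot\bv$. On the other hand, \eqref{eq:w.mass} and the weak continuity of $\phi$ yield
\[
\Ff(\phi(t))-\Ff(\phi^0)=-(\rho_s-\rho_f)\int_0^t\!\!\int_\O(1-\phi)\,\g\cdot\bv\qquad\forall t\ge0 .
\]
These two identities give~\eqref{eq:energy}, and Theorem~\ref{thm:main} is proved.\qed

\section{Degenerate permeabilities: proof of Theorem~\ref{thm:deg}}\label{sec:deg}

We now work under the assumptions of Theorem~\ref{thm:deg}, and we set $\nu=\frac43\eta$. For any $0<\phi_\flat<\un\phi$ and $\ov\phi<\phi^\sharp<1$, Assumptions (H\ref{H.dom})--(H\ref{H.force}) hold in case (a). The point is that the compaction rate obeys a bound that does not involve these two thresholds.

\begin{lem}\label{lem:max}
There exists $C_0$, depending only on $\O$, $\eta$, $m$, $(\rho_s-\rho_f)\g$ and $\|\bff\|_{L^\infty}$, such that the solutions given by Proposition~\ref{prop:reg} satisfy $|\div\bv|\le C_0\phi$ almost everywhere.
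\end{lem}

\begin{proof}
Fix a time at which~\eqref{eq:w} and~\eqref{eq:R} hold, and set $H=p-\nu\div\bv-P$. Let $\psi$ be an eigenfunction of the Neumann Laplacian on the box, that is, a product of cosines. Then $\bw=\grad\psi$ belongs to $V$. By~\eqref{eq:korn} and the identity preceding it,
\[
\int_\O\bbS(\grad\bv):\grad\bw=\frac43\int_\O(\div\bv)\,\Delta\psi .
\]
So~\eqref{eq:w.stokes} becomes $\int_\O H\Delta\psi=-\int_\O\bF\cdot\grad\psi$.

Reflect $H$ evenly across the faces. Reflect $\bF$ so that its normal component is odd and its tangential components are even. Then $\Delta H=\div\bF$ on a flat torus. The Green function of the torus has an integrable gradient. Hence $H$ is bounded, and its essential bounds $H_\flat$ and $H^\sharp$ satisfy
\[
H^\sharp-H_\flat\le C(\O)\|\bF\|_{L^\infty}.
\]

We claim that $H_\flat\le p\le H^\sharp$. The functions $P$ and $\div\bv=\Rr_\eps(\phi,P)$ never have opposite signs, and $\div\bv=0$ where $P=0$. On $\{p>H^\sharp\}$ one has $\nu\div\bv+P=p-H>0$. There, $P>0$ and $\div\bv\ge0$, with $\div\bv>0$ wherever $\phi<\phi^\sharp$. Choosing $\psi=(p-H^\sharp)^+$ in~\eqref{eq:w.darcy} shows that $\psi$ is constant. If this constant were positive, we would get $\int_\O\div\bv>0$, because $\langle\phi\rangle<\phi^\sharp$. This contradicts $\bv\cdot\n=0$. So $p\le H^\sharp$, and the lower bound is obtained in the same way.

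Using the signs once more, together with $|\div\bv|\le m(\phi)|P|$, we conclude that
\[
\big(1+\nu m(\phi)\big)|\div\bv|\le m(\phi)\,|\nu\div\bv+P|=m(\phi)\,|p-H|\le m(\phi)\,(H^\sharp-H_\flat).
\]
By the assumption on $m$, the function $m(\phi)/(1+\nu m(\phi))$ is bounded on $(0,1)$ by a multiple of $\phi$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $\ell_-(t)$ and $\ell_+(t)$ be the lower and upper bounds in~\eqref{eq:expbounds}. Choose $0<\phi_\flat<\ell_-(1)$ and $\ell_+(1)<\phi^\sharp<1$. By Lemma~\ref{lem:max}, the regularized solutions satisfy
\[
(1-\ell_-)\div\bv\ge-C_0\ell_-=\ell_-'\quad\text{on }\{\phi<\ell_-\},\qquad(1-\ell_+)\div\bv\le C_0(1-\ell_+)=\ell_+' .
\]
Lemma~\ref{lem:barrier} shows that they obey~\eqref{eq:expbounds}. By~\eqref{eq:everyt}, so does the weak solution of the constrained model built in Section~\ref{sec:limit}, at every time.

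For $t\in[0,1]$, its porosity thus stays in the interior of $I$, and $\chi=0$. It solves the unconstrained model on this time interval. We restart from $\phi(1)$, with $\ell_-(1)$ and $\ell_+(1)$ in place of $\un\phi$ and $\ov\phi$, and with new thresholds. The constant $C_0$ is unchanged. Iterating, and gluing the pieces by weak continuity, we obtain a global weak solution that satisfies~\eqref{eq:energy} and~\eqref{eq:expbounds}.
\end{proof}

\section{Conclusion and prospects}

We have constructed global weak solutions to the McKenzie equations in two and three dimensions, for large and discontinuous data. When the porosity is confined by a multiplier, the shear viscosity, the bulk viscosity and the permeability are essentially arbitrary. The melt band instability can amplify the oscillations of the porosity, but Proposition~\ref{prop:defect} shows that it does so too slowly to create them. Darcy's law enters the compactness argument only through the bound on $\grad p$. If $p$ and~\eqref{eq:M.darcy} are deleted, the proof of Theorem~\ref{thm:main} applies unchanged to the semi-stationary compressible Stokes system with density-dependent viscosities and two-sided density constraints.

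The main question left open is the limit $\phi_\flat\to0$ for the laws~\eqref{eq:laws} with $\lambda>0$. The maximum principle of Lemma~\ref{lem:max} is then lost. Layers of very low porosity and negligible volume could disconnect the melt, and the variance $\delta$ would not detect them. Anisotropic and non-Newtonian rheologies also require new arguments, because our comparison flow is explicit only for an isotropic linear stress. The coupling with melting and heat transport, and the uniqueness of the solutions, remain to be studied.

\end{document}
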